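\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\newtheorem{prop}[lem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\cC{{\mathcal C}}
\newcommand\cN{{\mathcal N}}
\newcommand\cJ{{\mathcal J}}
\newcommand\B{{\mathcal B}}
\newcommand\Lyap{\operatorname{Lyap}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{trace}}

\begin{document}

\title{\bf Elliptic Curves in $\bP^2$:\\ Repelling Points and Wandering Basins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonifant, Dabija and Milnor proved that an elliptic curve invariant under a
rational map of the complex projective plane is never a trapped attractor, and
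stated three conjectures which would sharpen this theorem. We settle all three.
The curve always contains a repelling periodic point, with period bounded in
terms of the degree of the curve alone. However, its attracting basin need not
lie in the Julia set, and need not have empty interior: every smooth cubic
attracts a wandering Fatou component of some holomorphic map. This can happen
even when the transverse Lyapunov exponent is positive. The two conjectures
which fail in general do hold for a generic map, in the sense of Baire.
\end{abstract}

\section{Introduction}

Let $f$ be a rational map of $\bP^2=\bP^2(\C)$ of degree $d\ge2$, and let
$\cC$ be an elliptic curve, possibly singular, which is {\it invariant\/}: it
contains no point of indeterminacy, and $f(\cC)=\cC$. Such maps were
constructed by Bonifant and Dabija \cite{BD}, and their dynamics was studied by
Bonifant, Dabija and Milnor \cite{BDM}. The {\it basin\/} $\B(\cC)$ is the set
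of points whose orbits converge to $\cC$. Since $\cC$ contains a dense orbit,
it is called

\begin{quote}
$\bullet$ a {\it measure-theoretic attractor\/} if $\B(\cC)$ has positive
Lebesgue measure, and

$\bullet$ a {\it trapped attractor\/} if $\cC=\bigcap_n f^{\circ n}(V)$ for
some compact neighborhood $V\supset f(V)$.
\end{quote}

\noindent The first property holds whenever the transverse Lyapunov exponent is
negative. (See \cite[\S6]{BDM} for maps which preserve a pencil of lines, and
Taflin \cite{T} for the general case.) The ``No Complex Trapping'' theorem of
\cite[\S7]{BDM} asserts that the second property never holds. The first three
conjectures of \cite[\S9]{BDM} propose stronger statements:

\begin{quote}
{\bf(I)} The basin $\B(\cC)$ is contained in the Julia set.

{\bf(II)} The basin $\B(\cC)$ has no interior point.

{\bf(III)} The curve $\cC$ contains a repelling periodic point.
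\end{quote}

\noindent The same section asks whether a positive transverse exponent prevents
$\cC$ from being a measure-theoretic attractor. As far as we know, these
questions have been answered only for special maps. Thus (I) and (II) hold for
holomorphic maps which preserve a smooth cubic and a pencil of lines
(\cite[Proposition 6.16]{BD}; compare \cite{BT}), while (III) holds in the
Desboves family \cite[\S4]{BDM}.

We prove that (III) is true for every invariant elliptic curve, smooth or
singular, with a period at most $12\deg\cC+9$ (Theorem \ref{th:rep}). We prove
that (I) and (II) are false for every smooth cubic, and that a positive exponent
does not prevent $\cC$ from being a measure-theoretic attractor (Theorem
\ref{th:wand}). Finally, for holomorphic maps preserving a smooth cubic, we show
that (I) and (II) are equivalent, and that they hold for a generic member of any
family in which no critical point on $\cC$ is persistent (Proposition
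\ref{pr:equiv} and Theorem \ref{th:gen}).
\medskip

{\bf An Outline of the Following Sections.} Section \ref{s:td} describes the
transverse derivative, and shows how to prescribe jets of a map at points of a
cubic. Section \ref{s:rep} computes the average transverse multiplier at the
points of period $n$, and deduces (III). Section \ref{s:model} describes an
explicit local mechanism which produces a wandering domain, and Section
\ref{s:wand} realizes it by a holomorphic map of $\bP^2$. Section \ref{s:gen}
treats generic maps, and Section \ref{s:open} lists some remaining questions.

\begin{rem}{\bf Earlier Wandering Domains.}
The first wandering Fatou components in $\bP^2$ were obtained by Astorg, Buff,
Dujardin, Peters and Raissy \cite{ABDPR}, using parabolic implosion. Berger and
Biebler \cite{BB}, developing a scenario of Colli and Vargas \cite{CV}, obtained
others from chains of homoclinic tangencies. We borrow from \cite{CV,BB} the
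principle that repeated passages through a fold can overcome the expansion
between passages. The use of a resonance, to make longer and longer visits to a
fixed point end at a critical point, appears in the wandering Fatou disks of
Peters and Vivas \cite{PV}. The difficulty in our setting is that the orbits must
converge to a curve on which the map is uniformly expanding.
\end{rem}

\section{The Transverse Derivative.}\label{s:td}

We use the following facts from \cite[\S2]{BDM}. Let
$\upsilon:E=\C/\Omega\to\cC$ be the normalization. The map $f$ lifts to an
affine map $A(t)=at+b$ of $E$ with $|a|^2=d$, which preserves the Haar
probability measure $\lambda$. A rational map without points of indeterminacy
is called {\it regular}.

Suppose that $\upsilon$ is an immersion, and let $m=\deg\cC$. The normal bundle
$\cN$, defined by
\begin{equation}\label{eq:normal}
0\to TE\to\upsilon^*T\bP^2\to\cN\to0,
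\end{equation}
has degree $3m$. The derivative of $f$ induces the {\it transverse
derivative\/} $c_f:\cN\to A^*\cN$, whose zeros correspond to the critical points
of $f$ on $\cC$. If $A^{\circ n}(t)=t$, then $c_{f^{\circ n}}(t)$ is a number
$\mu_n(t)$, the {\it transverse multiplier}. The eigenvalues of $Df^{\circ n}$
at $\upsilon(t)$ are $a^n$ and $\mu_n(t)$.

Pulling back by $A$, and then applying the transpose of $c_f$, we obtain a
linear operator $S$ on $H^1(E,\cN^{-1})$. This space has dimension $3m$ by
Riemann--Roch.

\begin{lem}\label{lem:eig}{\bf A Forced Eigenvalue.}
The number $a$ is an eigenvalue of $S$. In particular, $c_f$ is not identically
zero.
\end{lem}

\begin{proof}
Trivialize $TE$ by $\partial/\partial t$, and let $\kappa\in H^1(E,\cN^{-1})$
be the extension class of (\ref{eq:normal}). If $\kappa$ were zero, there would
be a surjection $\upsilon^*T\bP^2\to\mathcal O_E$. Since $T\bP^2$ is a quotient
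of $\mathcal O(1)^{\oplus3}$, this would give a nonzero map
$\upsilon^*\mathcal O(1)\to\mathcal O_E$, which is impossible. (Compare
\cite{V}.) Now $Df$ is a morphism from the sequence (\ref{eq:normal}) to its
pullback under $A$. It acts by $a$ on the subbundle and by $c_f$ on the
quotient. By naturality of the extension class, $a\kappa=S\kappa$.
\end{proof}

The {\it transverse Lyapunov exponent\/} is
$\Lyap(f)=\int\log\|c_f\|\,d\lambda$, for any metric on $\cN$. It is finite by
Lemma \ref{lem:eig}. Since $\lambda$ is invariant under every nonconstant
self-map of $E$, two maps which preserve $\cC$ satisfy
\begin{equation}\label{eq:add}
\Lyap(g\circ h)=\Lyap(g)+\Lyap(h).
\end{equation}
Note also that $\int\log\|c\|\,d\lambda$ is continuous as $c$ ranges over the
nonzero holomorphic sections of a fixed line bundle.

Now let $\cC=\{\Phi=0\}$ be a smooth cubic, and let $F:\C^3\to\C^3$ be a
homogeneous lift of $f$. Then $\Phi\circ F=\Phi_F\,\Phi$ for some polynomial
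$\Phi_F$. Identifying $\cN$ with $\mathcal O(3)|_\cC$, the map $c_f$ is
multiplication by $\Phi_F$. For any triple $H$ of forms of degree $d-3$, the map
$F+\Phi H$ has the same restriction to $\cC$, and
\begin{equation}\label{eq:vary}
\Phi_{F+\Phi H}=\Phi_F+\nabla\Phi(F)\cdot H\qquad\text{on }\cC .
\end{equation}
We identify $\cC$ with $E$ so that the origin is an inflection point $q$.

\begin{lem}\label{lem:jets}{\bf Prescribing Jets.}
Let $p_1,\dots,p_r\in\cC$ be distinct points with $\ell p_i=0$, where $\ell$ is
an integer with $\ell^2-3\ge rK$ and $K\ge1$. Let
$\phi_i^\tau:(\bP^2,p_i)\to(\bP^2,q)$ be holomorphic germs which restrict to
$t\mapsto\ell t$ on $\cC$, and which depend holomorphically on a parameter
$\tau$. Then, for $\tau$ near any given $\tau_0$, there is a holomorphic family
of regular maps $h_\tau$ of degree $\ell^2$ which restrict to $t\mapsto\ell t$
on $\cC$, such that $h_\tau$ has the same $K$-jet as $\phi_i^\tau$ at each $p_i$.
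\end{lem}

\begin{proof}
By Abel's theorem, $t\mapsto\ell t$ pulls $\mathcal O(1)|_\cC=\mathcal O(3q)$
back to $\mathcal O(\ell^2)|_\cC$. Hence this map is given by a triple $F$ of
forms of degree $\ell^2$ with no common zero on $\cC$. Choose coordinates with
$q=(0:0:1)$, and work in an affine chart near $p_i$. If $F_3$ is the last
component of $F$, then $F_3\cdot(\phi_i^\tau,1)$ is a lift of $\phi_i^\tau$
which agrees with $F$ on $\cC$. Thus it equals $F+\Phi H_i^\tau$, with
$H_i^\tau$ holomorphic.

Forms of degree at least $rK$ can be given arbitrary $(K-1)$-jets at $r$ points.
So we can choose a triple $H^\tau$ of degree $\ell^2-3$, holomorphic in $\tau$,
with the same $(K-1)$-jet as $H_i^\tau$ at each $p_i$. Then $F+\Phi H^\tau$ has
the required $K$-jets. We may still add to $H^\tau$ any fixed triple $H'$ whose
$(K-1)$-jets at the $p_i$ vanish. Products of linear forms show that such an
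$H'$ can take any value at a given point outside $\cC$. So the vanishing of
$F+\Phi(H^{\tau_0}+H')$ at that point imposes three conditions on $H'$. Since
$\bP^2$ has dimension two, a generic $H'$ yields a regular map for
$\tau=\tau_0$, and hence for all nearby $\tau$.
\end{proof}

\section{Repelling Periodic Points.}\label{s:rep}

\begin{theo}\label{th:rep}{\bf A Repelling Point Always Exists.}
Let $\cC$ be an elliptic curve of degree $m$, smooth or singular, which is
invariant under a rational map $f$ of degree $d\ge2$. Then $\cC$ contains a
repelling periodic point of $f$ of period at most $12m+9$.
\end{theo}

\begin{coro}\label{co:escape}{\bf Escape from the Curve.}
There are points $p\in\cC$ and $x_*\notin\cC$ such that every neighborhood of $p$
has infinitely many forward images which contain $x_*$. In particular, $\cC$ is
not Lyapunov stable, and is not a trapped attractor.
\end{coro}

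Indeed, we can take for $p$ the repelling point, and for $x_*$ any point off
$\cC$ which is attracted to $p$ by the local inverse branch.

In \cite[\S4]{BDM}, statement (III) is obtained for Desboves maps by observing
that the transverse multipliers at the nine fixed points on $\cC$ have average
$-2$. The following is a general version of this identity.

\begin{lem}\label{lem:avg}{\bf The Average Multiplier.}
If $\upsilon$ is an immersion, then the average of $\mu_n(t)$ over the fixed
points of $A^{\circ n}$ is equal to $\tr(S^n)/(\overline a^{\,n}-1)$.
\end{lem}

\begin{proof}
We use the holomorphic Lefschetz formula of Atiyah and Bott \cite[Theorem
4.12]{AB}. For a self-map $\alpha$ of a compact Riemann surface with simple fixed
points, a line bundle $L$, and a holomorphic bundle map $\phi:\alpha^*L\to L$, it
states that
$$\sum_{\alpha(t)=t}\frac{\phi(t)}{1-\alpha'(t)}
=\tr\big(\phi\circ\alpha^*\,|\,H^0(L)\big)-\tr\big(\phi\circ\alpha^*\,|\,H^1(L)\big).$$
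Take $\alpha=A^{\circ n}$ and $L=\cN^{-1}$, with $\phi$ the transpose of
$c_{f^{\circ n}}$. Since $H^0(L)=0$, we get
$\sum\mu_n(t)=(a^n-1)\tr(S^n)$. The number of fixed points is $|a^n-1|^2$.
\end{proof}

We also need an estimate for power sums. Its proof is a standard use of the
Fej\'er kernel. (Compare \cite[Chapter 5]{Mo}.)

\begin{lem}\label{lem:power}{\bf Power Sums.}
If $\max(|z_1|,\dots,|z_k|)=1$, then $\re\sum_j z_j^n>\frac12\,2^{-n/2}$ for
some $1\le n\le4k+9$.
\end{lem}

\begin{proof}
Put $M=4k+9$ and $r_n=1-n/(M+1)$, and let $P(z)=\sum_{n=1}^Mr_n\re z^n$. Then
$P(1)=M/2$. On the unit circle $1+2P$ is the Fej\'er kernel, so $P\ge-1/2$ on the
closed unit disk. We may assume that $z_1=e^{i\theta}$. The expression
$$\sum_{n=1}^M r_n(1+\cos n\theta)\re z^n
=P(z)+\tfrac12P(ze^{i\theta})+\tfrac12P(ze^{-i\theta})$$
is at least $-1$ for $|z|\le1$, and at least $(M-3)/4$ for $z=z_1$. Its sum over
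the $z_j$ is therefore at least $(M-3)/4-(k-1)=5/2$. If the lemma were false,
this sum would be at most $\sum_{n\ge1}2^{-n/2}=1+\sqrt2<5/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep} for an immersed curve]
Set $k=3m$. By Lemma \ref{lem:eig}, we can list the eigenvalues of $S$ as
$a,az_2,\dots,az_k$. Put $z_1=1/a$. Suppose that $|\mu_n(t)|\le1$ at all fixed
points of $A^{\circ n}$, for every $n\le4k+9$. For these $n$, Lemma
\ref{lem:avg} gives $|\tr(S^n)|\le|a^n-1|$. Dividing by $|a|^n$, we obtain
$$1+\re\sum_{j\ge2}z_j^n~\le~|1-z_1^n|~\le~\frac{1+|1-z_1^n|^2}2
~=~1-\re z_1^n+\frac{d^{-n}}2 .$$
Thus $\re\sum_{j\ge1}z_j^n\le d^{-n}/2$. Since
$R=\max|z_j|\ge|z_1|=d^{-1/2}$, it follows that
$$\re\sum_{j\ge1}(z_j/R)^n~\le~\tfrac12\,d^{-n/2}~\le~\tfrac12\,2^{-n/2},$$
contradicting Lemma \ref{lem:power}. Hence some $|\mu_n(t)|$ exceeds one. The
other eigenvalue at $\upsilon(t)$ is $a^n$, so this point is repelling.
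\end{proof}

\begin{proof}[Proof in the remaining case]
If $\upsilon$ has critical points, we follow an argument from \cite[\S7]{BDM}.
There are at most $2m$ of them, since they are also critical for a generic
projection $E\to\bP^1$ of degree $m$. The identity
$f\circ\upsilon=\upsilon\circ A$ shows that $A$ maps critical points to critical
points. So one of them, say $t=0$, has period $n\le2m$. Let $\mathfrak m$ be the
maximal ideal of the local ring of $\bP^2$ at $\upsilon(0)$. The corresponding
branch of $\cC$ is singular, so its ideal lies in $\mathfrak m^2$. Hence
$\mathfrak m/\mathfrak m^2\cong\upsilon^*\mathfrak m/\upsilon^*\mathfrak m^2$.
Since $\upsilon$ is the normalization, $\upsilon^*\mathfrak m^2$ contains
$t^K\C\{t\}$ for some $K$. Thus $\mathfrak m/\mathfrak m^2$ is an invariant
subquotient of $t\,\C\{t\}/t^K\C\{t\}$, on which $f^{\circ n}$ acts by the
substitution $t\mapsto a^nt$. Both eigenvalues of $Df^{\circ n}$ are therefore
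positive powers of $a^n$.
\end{proof}

\begin{rem}{\bf Two Limitations.}
There need not be a repelling {\it fixed\/} point on $\cC$. In fact
$t\mapsto2t$ fixes only $q$, and Lemma \ref{lem:jets}, with $r=K=1$, extends it
to a regular map of degree four with transverse multiplier zero at $q$.

There need not be infinitely many repelling periodic points on $\cC$ either. The
classical Desboves map \cite[\S3]{BDM} preserves the function
$(x^3+y^3+z^3)/xyz$. So on the Fermat curve $x^3+y^3+z^3=0$, every periodic point
other than the nine fixed points on $xyz=0$ has transverse multiplier one.
\end{rem}

\section{A Local Model for a Wandering Domain.}\label{s:model}

Let $D_r\subset\C^2$ be the polydisk $|t|,|y|<r$, and let $|\cdot|$ denote the
maximum norm. For $|a|>1$, set
$$L_a(t,y)=(at,\,a^3y),\qquad e_\pm=(\pm1,0).$$
We consider a map which is equal to $L_a$ near the origin, and which sends both
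points $e_\pm$ back to the origin. The two returns are modeled on the germs
\begin{equation}\label{eq:T}
\begin{aligned}
T_+(s,y)&=\big(s-y,~(y-s)^4-s^4\big),\\
T_-(s,y)&=\big(s+\eta,~\eta^4/a+s\eta^2\big),\qquad\text{where }\eta=y/(1-s)^4 .
\end{aligned}
\end{equation}
Note that $T_\pm(s,0)=(s,0)$. The germ $T_+$ is a fold along $s=0$, and collapses
one direction. The germ $T_-$ is designed to turn the surviving direction into
the one which will be collapsed at the next visit to $e_+$.

\begin{prop}\label{pr:model}{\bf The Wandering Mechanism.}
Let $f$ be a regular map of $\bP^2$, and let $\chi:D_2\to\bP^2$ be a holomorphic
embedding which sends the axis $y=0$ into a curve $\cC$. Suppose that
\begin{itemize}
\item[\rm(a)] $f\circ\chi=\chi\circ L_a$ on $L_a^{-1}(D_2)$, and
\item[\rm(b)] $f\circ\chi(e_\pm+z)=\chi\circ L_a\circ\widetilde T_\pm(z)$ for
small $z$, where $\widetilde T_\pm(z)=T_\pm(z)+O(|z|^{13})$.
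\end{itemize}
Then $f$ has a wandering Fatou component in which every orbit converges to $\cC$.
\end{prop}

\begin{proof}
For large $n$ write $\delta=a^{-n}$, so that
$L_a^n(t,y)=(t/\delta,\,y/\delta^3)$, and define
$$U_n=\big\{(1+s,\,y)~;~|s|<|\delta|^3,~~|y-s-\delta|<|\delta|^6\big\}.$$
We will show that $f^{\circ2n}$ maps $\chi(U_n)$ into $\chi(U_{n+1})$. All
implied constants are independent of $n$.

First compute with the exact germs $T_\pm$. For a point of $U_n$, write
$y-s=\delta(1+\sigma)$ and $\varepsilon=s^4/(y-s)^4$, so that
$\sigma=O(\delta^5)$ and $\varepsilon=O(\delta^8)$. Then
$$L_a^nT_+(s,y)=e_-+(s_1,y_1),\qquad s_1=-\sigma,\qquad
y_1=\delta(1+\sigma)^4(1-\varepsilon).$$
At $(s_1,y_1)$ we have $\eta=\delta(1-\varepsilon)$. Therefore
$L_a^nT_-(s_1,y_1)=e_++(s',y')$, where
$$s'=-\frac\sigma\delta-\varepsilon,\qquad
y'=\frac\delta a(1-\varepsilon)^4-\frac\sigma\delta(1-\varepsilon)^2 .$$
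Thus $s'=O(\delta^4)$. In the difference $y'-s'$ the terms $\sigma/\delta$
cancel, leaving $y'-s'-\delta/a=O(\delta^8)$.

Now replace $T_\pm$ by $\widetilde T_\pm$. Both germs are evaluated at points of
size $O(\delta)$. The first error is $O(\delta^{13})$, and becomes
$O(\delta^{10})$ after applying $L_a^n$. It remains $O(\delta^{10})$ after
applying $\widetilde T_-$, and becomes $O(\delta^7)$ after applying $L_a^n$ again.
Hence
$$s'=O(\delta^4),\qquad y'-s'-\delta/a=O(\delta^7),$$
which places $e_++(s',y')$ in $U_{n+1}$ once $n\ge n_0$.

For $1\le j\le n$, the intermediate points $L_a^j\widetilde T_\pm(\cdot)$ in this
computation lie within $O(\delta)$ of $(\mp a^{j-n},0)$. In particular they lie
in $D_2$, so by (a) and (b) they represent the actual orbit under $f$. This
proves the required inclusion. It also shows that the successive images of
$\chi(U_{n_0})$ converge to $\cC$, with diameters tending to zero. Hence
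$\chi(U_{n_0})$ lies in a Fatou component $V$. By the identity theorem, every
limit of iterates on $V$ is a constant belonging to $\cC$. So every orbit in $V$
converges to $\cC$.

One of these constants is $p=\chi(e_+)$, say $f^{\circ n_j}\to p$ on $V$. If some
image of $V$ were periodic with period $r$, then the iterates
$f^{\circ(n_j+r)}$ would also converge to $p$ on $V$, so that $f^{\circ r}(p)=p$.
But $f(p)=\chi(0)$ is a fixed point different from $p$. Thus $V$ is wandering.
\end{proof}

\section{Basins with Interior Points.}\label{s:wand}

\begin{theo}\label{th:wand}{\bf A Wandering Basin.}
Every smooth cubic $\cC\subset\bP^2$ is invariant under regular maps $f$, of
arbitrarily large degree, such that $\Lyap(f)>0$ and such that $\B(\cC)$ contains
a wandering Fatou component. For the Fermat cubic, there are also such maps with
$\Lyap(f)<0$.
\end{theo}

The conditions of Proposition \ref{pr:model} involve only finitely many Taylor
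coefficients. However, they are expressed in linearizing coordinates, which
change whenever we change the map. We will control these coordinates by taking
$f=g^{\circ N}\circ h$, where $g$ is fixed, $h$ is adjustable, and $N$ is large.
Call a regular map $g$ of degree four {\it resonant\/} if it restricts to
$t\mapsto-2t$ on $\cC$ and has transverse multiplier $-8$ at $q$.

\begin{ex}\label{ex:pos}{\bf A Resonant Map with Positive Exponent.}
By Lemma \ref{lem:jets} with $r=K=1$, every smooth cubic admits a resonant map.
Let $F$ be its lift. Choose a triple $H$ of linear forms vanishing at $q$, with
$\nabla\Phi(F)\cdot H\not\equiv0$ on $\cC$. The map $F+\xi\Phi H$ has the same
derivative at $q$, and is regular for all but finitely many $\xi\in\C$. By
(\ref{eq:vary}), its exponent is $\log|\xi|+O(1)$ as $\xi\to\infty$, and hence is
positive for large $\xi$.
\end{ex}

\begin{ex}\label{ex:neg}{\bf A Resonant Map with Negative Exponent.}
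Let $\Phi=x^3+y^3+z^3$ and $q=(1:0:-1)$. The Desboves map $g$ with lift
$$F=\big(-x(x^3+2z^3),~y(z^3-x^3+\Phi/3),~z(2x^3+z^3)\big)$$
is regular, and restricts to $t\mapsto-2t$ on $\cC$. (See \cite[\S6]{BDM}, where
its exponent is found numerically.) Expanding $\Phi\circ F$ gives
$\Phi_F=-2x^3(z^3-x^3)^2$ on $\cC$. Since $F$ fixes $(1,0,-1)$, where
$\Phi_F=-8$, the map $g$ is resonant. We claim that
$$\Lyap(g)=\tfrac14\log\tfrac{16}{27}<0 .$$

On the cone over $\cC$, let $G$ be the logarithm of a norm whose curvature is a
multiple of $\lambda$, normalized by $G(0,-1,1)=0$. If a homogeneous map $P$ of
degree $e$ induces a self-map of $\cC$, then $G\circ P-eG$ is harmonic on $\cC$,
hence constant. The constant is zero for the cyclic permutation of coordinates,
which has finite order. It is also zero for $F$, and for the map
$$P=(kxyz,~y^3-\gamma z^3,~z^3-\gamma y^3),\qquad\gamma=e^{2\pi i/3},\quad
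k^3=3(\gamma^2-\gamma),$$
of \cite[\S5]{BDM}, which satisfies $\Phi\circ P=k^3y^3z^3\Phi$. Indeed both maps
multiply $(0,-1,1)$ by a number of modulus one. For a form $Q$, put
$\langle Q\rangle=\int(\log|Q|-G\deg Q)\,d\lambda$. This quantity is unchanged
when we compose $Q$ with any of these three maps. The permutation gives
$\langle x\rangle=\langle y\rangle=\langle z\rangle$. The second coordinate of
$F$ gives $\langle z^3-x^3\rangle=0$. The first coordinate of $P$ gives
$\langle x\rangle=\log\sqrt3+3\langle x\rangle$, so that
$\langle x\rangle=-\frac14\log3$. In the metric on $\cN$ defined by $G$ we have
$\|c_g\|=|\Phi_F|e^{-9G}$. Therefore
$\Lyap(g)=\langle\Phi_F\rangle=\log2-\frac34\log3$, as claimed.
\end{ex}

\begin{proof}[Proof of Theorem \ref{th:wand}]
Let $g$ be a resonant map, as in Example \ref{ex:pos} or \ref{ex:neg}.
\smallskip

{\bf Step 1. Coordinates for $g$.} By the Poincar\'e--Dulac theorem \cite{Ar},
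$g$ is holomorphically conjugate near $q$ to
$(t,y)\mapsto(-2t,\,-8y+\beta t^3)$. The invariant curve $\cC$ is a graph
$y=u(t)$, with $u(-2t)=-8u(t)+\beta t^3$. Comparing coefficients, we see that
$\beta=0$ and that $u$ is a multiple of $t^3$. Replacing $y$ by $y-u(t)$, we
obtain a chart $\Psi$ in which $g=L_{-2}$ and $\cC=\{y=0\}$. Since $t$ linearizes
$g|_\cC$, it is a flat coordinate on $\cC$.

Fix a nonzero period $\omega$, and an integer $\ell\ge7$ which is so large that
the disk $|t|\le3|\omega|/\ell$ lies in this chart. Rescaling $t$ and $y$, we may
assume that $\Psi$ is an embedding of $D_3$ and that $\omega=\ell$. Then
$t\mapsto\ell t$ sends both points $\Psi(e_\pm)$ to $q$.
\smallskip

{\bf Step 2. The adjustable map.} Let $\cJ$ be the affine space of pairs
$\tau=(\tau_+,\tau_-)$ of polynomial self-maps of $\C^2$ of degree at most $12$
with $\tau_\pm(s,0)=(s,0)$. Let $\tau^a\in\cJ$ be the pair of $12$-jets of the
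germs (\ref{eq:T}). As $a\to\infty$, it converges to a limit
$\tau^\infty\in\cJ$. Apply Lemma \ref{lem:jets} with $r=3$ and $K=12$. We obtain
a closed ball $\cJ_0\subset\cJ$ centered at $\tau^\infty$, and regular maps
$h_\tau$ for $\tau\in\cJ_0$, restricting to $t\mapsto\ell t$ on $\cC$, such that
in the chart $\Psi$
$$h_\tau(z)=L_\ell z+O(|z|^{13}),\qquad
h_\tau(e_\pm+z)=L_\ell\,\tau_\pm(z)+O(|z|^{13}).$$
Let $k_\tau(z)=L_\ell^{-1}z+O(|z|^{13})$ be the local inverse of $h_\tau$ at the
origin. Its domain, and all constants below, can be chosen independent of
$\tau\in\cJ_0$. Set
$$f=g^{\circ N}\circ h_\tau,\qquad a=(-2)^N\ell .$$
This is a regular map of degree $a^2$ which preserves $\cC$.
\smallskip

{\bf Step 3. Coordinates for $f$.} For large $N$ the map
$\varphi=k_\tau\circ L_{-2}^{-N}$ is defined on $D_3$, and is a branch of
$f^{-1}$ in the chart $\Psi$. We have
$$\varphi=L_a^{-1}+R,\qquad|R(z)|\le C|a|^{-13}|z|^{13},\qquad R(t,0)=0,$$
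with $C$ independent of $N$. In particular $|\varphi(z)|\le2|z|/|a|$ for large
$N$. On $D_3$ it follows that
$$\big|L_a^{n+1}\varphi^{\circ(n+1)}-L_a^n\varphi^{\circ n}\big|
=\big|L_a^{n+1}R\circ\varphi^{\circ n}\big|
\le3^{13}C\,|a|^{-10}\big(2^{13}|a|^{-10}\big)^n\qquad(n\ge0).$$
Hence $\psi=\lim L_a^n\varphi^{\circ n}$ exists, depends continuously on $\tau$,
and converges uniformly to the identity as $N\to\infty$. It satisfies
$\psi(t,0)=(t,0)$ and $\psi\circ\varphi=L_a^{-1}\circ\psi$. For large $N$, the map
$\psi$ is injective on $D_{5/2}$, with image containing $D_2$. Then
$\chi=\Psi\circ\psi^{-1}$ is an embedding of $D_2$ which sends $y=0$ into $\cC$,
and it satisfies condition (a) of Proposition \ref{pr:model}.
\smallskip

{\bf Step 4. Matching the returns.} For small $z$, define
$$\widetilde T_\pm(z)=\psi\circ k_\tau\circ h_\tau\circ\psi^{-1}(e_\pm+z).$$
The points $\chi(e_\pm+z)$ and $\chi(\widetilde T_\pm(z))$ have the same image
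under $h_\tau$, hence under $f$. Using (a), we get
$f\circ\chi(e_\pm+z)=\chi\circ L_a\circ\widetilde T_\pm(z)$. Moreover
$\widetilde T_\pm(s,0)=(s,0)$, so the $12$-jets of these two germs form a point
$\Theta_N(\tau)\in\cJ$, which depends continuously on $\tau$.

As $N\to\infty$, the germs $\widetilde T_\pm$ converge to
$k_\tau\circ h_\tau(e_\pm+z)$, uniformly in $\tau$ and on a fixed neighborhood of
$z=0$. The $12$-jets of these limits are $\tau_\pm$. Thus $\Theta_N$ converges
uniformly to the identity on $\cJ_0$, while $\tau^a$ converges to the center of
$\cJ_0$. For every large $N$, the map
$\tau\mapsto\tau^a+\big(\tau-\Theta_N(\tau)\big)$ therefore sends $\cJ_0$ into
itself. By Brouwer's theorem it has a fixed point, at which
$\Theta_N(\tau)=\tau^a$. This is condition (b), so Proposition \ref{pr:model}
provides the wandering component.

Finally, $\Lyap(f)=N\Lyap(g)+\Lyap(h_\tau)$ by (\ref{eq:add}). The last term is
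continuous on $\cJ_0$, hence bounded. So $\Lyap(f)$ has the sign of $\Lyap(g)$
when $N$ is large.
\end{proof}

\begin{rem}{\bf Why the Exponent Is Irrelevant.}
The orbits constructed above accumulate only on the countable set consisting of
$q$ and the points $\chi(\pm a^{-j},0)$ with $j\ge0$. They spend asymptotically
all of their time near the {\it repelling\/} fixed point $q$, so the measure
$\lambda$ tells us nothing about them. The repulsion near $q$ is canceled by ever
closer approaches to the critical points $\chi(e_\pm)$. The possibility of such
an effect was raised in the discussion of positive exponents in
\cite[\S6]{BDM}.
\end{rem}

\section{Generic Maps.}\label{s:gen}

In this section $\cC=\{\Phi=0\}$ is a smooth cubic, and all maps are regular.
Such maps are open, and their Fatou sets are totally invariant. Since $f$ expands
along $\cC$, an orbit in the Fatou set never lands on $\cC$.

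\begin{prop}\label{pr:equiv}{\bf The Two Conjectures Agree.}
The basin $\B(\cC)$ has an interior point if and only if it meets the Fatou set.
\end{prop}

\begin{theo}\label{th:gen}{\bf Generic Basins Have No Interior.}
Let $(f_w)$ be a holomorphic family of regular maps of degree $d\ge2$,
parametrized by a connected complex manifold, which all restrict to the same
self-map $A$ of $\cC$. Suppose that no point of $\cC$ is critical for every
$f_w$. Then, for all $w$ outside a countable union of nowhere dense sets, the
basin of $\cC$ is contained in the Julia set and has no interior point.
\end{theo}

By (\ref{eq:vary}), the hypothesis holds for the family of all regular extensions
of a given $A$ of degree $d\ge3$. It also holds for the regular maps in the
three-parameter Desboves family of \cite[\S4]{BDM}. There the derivatives of
$\Phi_F$ with respect to the parameters are $3x^3(y^3-z^3)^2$ and its cyclic
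permutations, which have no common zero on the Fermat curve.

The proofs depend on two lemmas.

\begin{lem}\label{lem:omit}{\bf Omitting the Curve.}
Let $W$ be a parameter ball (or a single point), and let $U\subset\bP^2$ be a
coordinate ball. If $f_w^{\circ n}(U)\cap\cC=\emptyset$ for all $w\in W$ and
$n\ge0$, then the maps $(w,x)\mapsto f_w^{\circ n}(x)$ form a normal family on
$W\times U$.
\end{lem}

\begin{proof}
Choose lifts $F_w$ depending holomorphically on $w$. The Green function
$G_w=\lim d^{-n}\log\|F_w^{\circ n}\|$ is jointly continuous, and defines the
Green current $T_w$. (See \cite{Si}.) For fixed $w$, we use the theorem of Favre
and Jonsson \cite[Theorem A]{FJ}: there are a union of at most three lines and a
totally invariant finite set such that $d^{-n}(f_w^{\circ n})^*S'\to T_w$ for
every positive closed $(1,1)$-current $S'$ of mass one which charges none of
these lines and has bounded potentials near this finite set. This applies to
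$[\cC]/3$, since $\cC$ contains no line and each of its points has infinitely
many iterated preimages. Thus the $3T_w$-plurisubharmonic functions
$$v_n=d^{-n}\big(\log|\Phi|-3G_w\big)\circ f_w^{\circ n}$$
on $\bP^2$ satisfy $dd^cv_n\to0$. Since $f_w$ is surjective, we also have
$\sup v_n\to0$. By compactness and Hartogs' lemma, $v_n\to0$ in $L^1$.

Let $\sigma:U\to\C^3\smallsetminus\{0\}$ be a holomorphic lift. The functions
$d^{-n}\log|\Phi(F_w^{\circ n}\sigma(x))|$ are pluriharmonic on $W\times U$, and
are locally uniformly bounded above. For each $w$ they converge in
$L^1_{\rm loc}(U)$ to $3G_w(\sigma(x))$. By Harnack's principle,
$G_w(\sigma(x))$ is pluriharmonic in $(w,x)$, and so is the real part of a
holomorphic function $\theta$. The lifts $F_w^{\circ n}(e^{-\theta}\sigma)$ then
lie in $\{G_w=0\}$. So they are locally bounded away from $0$ and $\infty$, and
Montel's theorem applies.
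\end{proof}

\begin{lem}\label{lem:cone}{\bf Critical Points Are Needed.}
If an orbit in the Fatou set converges to $\cC$, then it accumulates at a
critical point of $f$.
\end{lem}

\begin{proof}
Suppose not. Let $\rho=|\Phi|/\|\cdot\|^3$, let $\beta=\partial\log\rho^2$, and
let $\alpha$ be a smooth $(1,0)$-form on $\bP^2$ which restricts to $dt$ on
$\cC$. If $y$ is a local equation for $\cC$, then $\beta-dy/y$ is smooth, and
$\alpha,dy$ form a local frame. The form $f^*\alpha-a\alpha$ vanishes on $T\cC$.
The form $f^*\beta-\beta=\partial\log(\rho\circ f/\rho)^2$ is smooth wherever
$\Phi_F\ne0$, and hence near the accumulation set of our orbit. So there is a
constant $K$ such that, for every tangent vector $v$ at a sufficiently late point
of the orbit,
\begin{align*}
\|v\|&\le K\big(|\alpha(v)|+\rho\,|\beta(v)|\big),\\
|\alpha(Df\,v)-a\,\alpha(v)|&\le K\rho\,\big(|\beta(v)|+\|v\|\big),\\
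|\beta(Df\,v)-\beta(v)|&\le K\|v\| .
\end{align*}
Suppose that $|\beta(v)|\le6K^2|\alpha(v)|$. Since $\rho\to0$ along the orbit and
$|a|\ge\sqrt2>4/3$, at all sufficiently late points we get
$\|v\|\le2K|\alpha(v)|$, and then
$$|\alpha(Df\,v)|\ge\tfrac43|\alpha(v)|,\qquad
|\beta(Df\,v)|\le8K^2|\alpha(v)|\le6K^2|\alpha(Df\,v)| .$$
Starting with a vector $v\ne0$ in the kernel of $\beta$, we conclude that
$\|Df^{\circ n}v\|\to\infty$. This is impossible in the Fatou set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:equiv}]
Suppose that a ball $U$ in the Fatou set meets $\B(\cC)$. The iterates on $U$ omit
$\cC$, while each of their limits takes some value in $\cC$. By Hurwitz's theorem
each limit maps $U$ into $\cC$. Hence $U\subset\B(\cC)$.

Conversely, suppose that $\B(\cC)$ has interior. Take $p$ and $x_*$ as in
Corollary \ref{co:escape}, and let $0<\epsilon<\operatorname{dist}(x_*,\cC)$. By
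Baire's theorem there is a ball $U\subset\B(\cC)$ whose images, from some time
on, all lie within $\epsilon$ of $\cC$. The iterated preimages of $p$ are dense
in $\cC$. So if some image of $U$ met $\cC$, a later image would be a
neighborhood of $p$, and infinitely many would contain $x_*$. Thus the images of
$U$ omit $\cC$, and $U$ lies in the Fatou set by Lemma \ref{lem:omit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $U$ range over a countable basis of coordinate balls, and let $X(U)$ be the
set of $w$ such that $f_w^{\circ n}(U)\cap\cC=\emptyset$ for all $n\ge0$. By
Hurwitz's theorem $X(U)$ is closed, so its boundary is nowhere dense. Let $w_0$
lie in none of these boundaries. By Proposition \ref{pr:equiv}, it suffices to
show that no Fatou point $x_0$ of $f_{w_0}$ belongs to the basin.

Suppose otherwise, and choose $U\ni x_0$ in the Fatou set. Then $w_0\in X(U)$, so
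$X(U)$ contains a ball $W$ around $w_0$. By Lemma \ref{lem:omit}, the maps
$\phi_n(w,x)=f_w^{\circ n}(x)$ form a normal family on $W\times U$. Let $p\in\cC$
be any accumulation point of the orbit of $x_0$, and choose a limit
$\phi=\lim\phi_{n_j}$ with $\phi(w_0,x_0)=p$. By Hurwitz's theorem $\phi$ takes
all of its values in $\cC$. The maps
$A^{\circ k}\circ\phi=\lim_j\phi_{n_j+k}$ belong to the closure of our normal
family, so their derivatives $a^k\,d\phi$ are locally bounded. Therefore $\phi$
is constant, equal to $p$.

The functions $\Phi_{F_w}(\phi_{n_j}(w,x_0))$, computed in an affine chart around
$p$, have no zeros for $w$ near $w_0$, because $\phi_{n_j+1}$ omits $\cC$. They
converge to $\Phi_{F_w}(p)$, which by hypothesis does not vanish identically in
$w$. One more application of Hurwitz's theorem shows that
$\Phi_{F_{w_0}}(p)\ne0$. So no accumulation point of the orbit of $x_0$ is
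critical, contradicting Lemma \ref{lem:cone}.
\end{proof}

\section{Open Problems.}\label{s:open}

The following questions are not answered by our methods.

\begin{itemize}
\item The degrees in Theorem \ref{th:wand} are large, and we have not estimated
them. What is the smallest degree for which (I) and (II) fail? Can they fail for
a Desboves map?

\item Does the exceptional set in Theorem \ref{th:gen} have measure zero? Can it
be dense in some open set of parameters?

\item If the transverse exponent is positive, does the part of $\B(\cC)$ which
lies in the Julia set have measure zero?

\item Can $\B(\cC)$ have full measure, as suggested by the experiments in
\cite[\S5]{BDM}?

\item For smooth cubics, the best bound on the period in Theorem \ref{th:rep}
lies between $2$ and $45$. What is it?
\end{itemize}

\end{document}
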